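\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\title{How computable is the Anderson--Kadec theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[2]{\{\,{#1}\mid{#2}\,\}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RN}{{\R^\N}}
\newcommand{\FS}{\mathfrak{F}}
\newcommand{\AK}{\mathbf{AK}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We show that the Anderson--Kadec Theorem holds computably and uniformly. From a description of an infinite-dimensional separable Banach space one can compute a homeomorphism onto $\RN$, together with its inverse. Hence any two infinite-dimensional computable Banach spaces are computably homeomorphic, and the homeomorphism can be chosen to preserve the norm. We also obtain a computable homeomorphism onto $\RN$ for every infinite-dimensional computable Fr\'echet space which is not linearly isomorphic to $\RN$. The multi-valued function associated with the theorem is thus computable, but it has no computable single-valued selector.
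\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the computational content of a basic result of infinite-dimensional topology. Kadec (\cite{Kad67}) proved that all infinite-dimensional separable Banach spaces are homeomorphic, and Anderson (\cite{And66}) proved that $\ell^2$ is homeomorphic to $\RN$. Together with work of Bessaga and Pe{\l}czy\'nski, this shows that every infinite-dimensional separable Fr\'echet space is homeomorphic to $\RN$ (\cite{BP75} is the standard reference, and \cite{Tor81} gives a later approach). In computable analysis (\cite{PR89,Wei00}) the theorem leads to the following problem, for which see the survey of Downey, Greenberg and Qian (\cite{DGQ24}): \emph{are any two infinite-dimensional computable Banach spaces computably homeomorphic?}

The answer is positive for Hilbert spaces, which have computable orthonormal bases (\cite{PR89}), and for the standard presentations of the spaces $\ell^p$, by Mazur's explicit formula. We know of no earlier result for general spaces. In the linear theory, on which the classical proof relies, many statements fail computably. A computable Banach space with a basis need not have a computable one (\cite{Bos09}). Computable copies of $\ell^p$ need not be computably linearly isometric (\cite{McN17}). The dual of a reflexive computable space may have no computable presentation (\cite{XZ26}). The Hahn--Banach Theorem is itself incomputable (\cite{MNS85}).

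Gherardi and Marcone (\cite{GM09}), extending work of Brattka (\cite{Bra08}), determined the exact degree of the last of these failures. They regard the Hahn--Banach Theorem as a multi-valued function whose input includes the space, and prove that it is equivalent to Weak K\"onig's Lemma. Their upper bound rests on what Brattka called an ``external analysis''. A classical existence theorem can guarantee that a search succeeds, and then its proof does not have to be made effective.

We apply this point of view to the multi-valued function $\AK$ which sends a space to the set of its homeomorphisms onto $\RN$. Its domain consists of the separable Fr\'echet spaces whose first seminorm has infinite rank, so it contains all infinite-dimensional separable Banach spaces. Our main result, Theorem \ref{main}, is that $\AK$ is computable. This solves the problem above, with a single algorithm for all spaces. For Banach spaces we can also compute a positively homogeneous, norm-preserving homeomorphism onto $\ell^2$ (Theorem \ref{sphere}). Multi-valuedness cannot be avoided, since no algorithm produces a homeomorphism that is independent of the name of the space (Theorem \ref{noselector}). The only infinite-dimensional computable Fr\'echet spaces which we do not cover are nonstandard presentations of the topological vector space $\RN$ itself (Remark \ref{left}).

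The outline of the proof is that of Kadec, Bessaga and Pe{\l}czy\'nski. We split $X$ as $X/Y \times Y$, where $Y$ has a basis, we identify $Y$ with a fixed space, and we absorb the quotient. To do this computably we need the distance from $Y$, which is in general incomputable even when $Y$ is spanned by a computable sequence. Here we use the idea from \cite{GM09}. We find the basis by searching for vectors which satisfy semidecidable conditions, and the Hahn--Banach Theorem only certifies that each search ends. We then replace Kadec's renorming and moduli of convexity by an explicit function which bounds the tails of an expansion. Finally, we derive both the absorption of the quotient and Anderson's theorem from a few explicit maps involving the strictly positive cone of $\ell^1$. The classical sources of the individual steps are indicated where they are used.

\smallskip
Section \ref{section:ca} introduces effective Fr\'echet spaces, and Section \ref{section:BG} contains a computable Bartle--Graves Theorem. In Section \ref{section:RN} we show that $\RN$ absorbs every effective Fr\'echet space and is computably homeomorphic to $\ell^1$. Section \ref{section:basis} deals with basic sequences. The results on $\AK$ are proved in Section \ref{section:AK}.

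\subsection{Notation}
Vector spaces are real; a complex space is regarded as a real one. Sequences are indexed by $\N = \{0,1,\dots\}$, and $x_i$ is the $i$-th coordinate of $x \in \RN$. The $i$-th unit vector is $\delta_i$. We write $|x|_1$, $|x|_2$ and $|x|_\infty$ for the usual norms of a sequence, and reserve $\|x\|_k$ for the seminorms of a Fr\'echet space. We let $d_k(x,A) = \inf_{a \in A} \|x-a\|_k$.

\section{Fr\'echet spaces in computable analysis}\label{section:ca}

\subsection{Computable homeomorphisms}
We use represented spaces and realizers as in \cite{Wei00,GM09}. Thus a multi-valued function $f$ is computable if some Turing machine transforms every name of every $x$ in its domain into a name of an element of $f(x)$. This element may depend on the name. Subsets carry the restricted representation, and finite or countable products carry the product representation.

\begin{definition}[Computable homeomorphism]
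A \emph{computable homeomorphism} between represented spaces is a computable bijection with computable inverse. We write $A \approx B$ if there is one from $A$ onto $B$.
\end{definition}

For the spaces considered below, a map which is computable relative to an oracle is continuous. The relation $\approx$ is transitive and is preserved by finite products and countable powers. We freely use $(0,1) \approx (0,\infty) \approx \R$ and
\[
\RN \approx \R \times \RN \approx \RN \times \RN \approx (\RN)^\N.
\]

We also use some standard facts. The extrema of a continuous function on a finite-dimensional cube are computable from the function. So is the inverse of an increasing homeomorphism of $[0,1]$, $[0,\infty)$ or $\R$. A vector $y \in \ell^1$ is computable from its coordinates together with $|y|_1$. It is also computable from its coordinates together with any $b \in \ell^1$ such that $|y_i| \leq b_i$ for all $i$. In both cases the extra information provides bounds on the tails of $y$.

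\subsection{Effective Fr\'echet spaces}
The next definition extends the treatment of Banach spaces in \cite[\S7]{GM09}.

\begin{definition}[Effective Fr\'echet space]
An \emph{effective Fr\'echet space} is a Fr\'echet space $X$ together with
\begin{itemize}
\item seminorms $\|\cdot\|_0 \leq \|\cdot\|_1 \leq \cdots$ which define its topology;
\item a \emph{fundamental sequence}, i.e.\ a sequence with dense linear span.
\end{itemize}
We let $(a_i)$ be a standard enumeration of the rational linear combinations of the fundamental sequence, in which each combination occurs infinitely often.

A \emph{name of $X$} is a name of the double sequence of reals $(\|a_i\|_k)_{i,k}$. A \emph{name of $x \in X$} is a sequence $(i_k)$ such that $\|x-a_{i_k}\|_k \leq 2^{-k}$ for all $k$.
\end{definition}

We identify $X$ with the Hausdorff completion of the space of formal rational combinations under the given seminorms. In this way the effective Fr\'echet spaces form a represented space $\FS$. Finite-dimensional spaces, including $\{0\}$, are allowed. The \emph{effective Banach spaces} are the elements of $\FS$ whose seminorms all coincide. A space is \emph{computable} if it has a computable name; for Banach spaces this is the usual notion.

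We say that a construction is \emph{uniform in $X$} if a single algorithm performs it when given a name of $X$ as an additional input. The objects it produces may depend on that name. The expression ``$A \approx B$ uniformly in $X$'' is understood in this way.

The vector operations and the seminorms are computable uniformly in $X$. So is the limit of a sequence, given a modulus of convergence for each seminorm. From a sequence $(v_n)$ in $X$ we can compute its closed linear span $Y$ as an element of $\FS$, with fundamental sequence $(v_n)$. The two resulting representations of $Y$ are computably equivalent: given $y \in Y$ as a point of $X$, we search for rational combinations of the $v_n$ close to $y$.

\begin{definition}[Regular tuples and $\FS_\infty$]
A tuple $(v_0,\dots,v_{n-1})$ in $X \in \FS$ is \emph{regular} if $\|\sum_{i<n} t_i v_i\|_0 > 0$ for every nonzero $t \in \R^n$. We let $\FS_\infty$ be the set of all $X \in \FS$ such that $\|\cdot\|_0$ has \emph{infinite rank}, i.e.\ its kernel has infinite codimension.
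\end{definition}

\begin{lemma}\label{regular}
Uniformly in $X$, regularity is semidecidable, and the following are computable from a regular tuple $(v_0,\dots,v_{n-1})$ with span $V$:
\begin{enumerate}[(1)]
\item $d_k(x,V)$, given $k$ and $x \in X$;
\item the norm, with respect to $\|\cdot\|_k$, of the projection $\sum_{i<n} t_iv_i \mapsto \sum_{i<m} t_iv_i$, given $k$ and $m \leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $n>0$. The minimum $\mu$ of $\|\sum t_iv_i\|_0$ over $|t|_\infty = 1$ is computable, and the tuple is regular if and only if $\mu>0$. In (1) it suffices to minimize over $|t|_\infty \leq 2\|x\|_k/\mu$. In (2) we maximize, over $|t|_\infty=1$, a quotient whose denominator is at least $\mu$.
\end{proof}

\section{Selecting preimages under linear maps}\label{section:BG}

Bartle and Graves (\cite{BG52}) showed that a bounded linear surjection between Banach spaces has a continuous right inverse. The following version is obtained by Michael's method of successive approximations (\cite{Mic56}).

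\begin{lemma}[Computable Bartle--Graves Theorem]\label{BG}
Let $E,X \in \FS$ and let $T: E \to X$ be continuous and linear. Assume that
\begin{equation}\label{lift}
\forall y \in X\ \forall k\ \forall \eps>0\ \exists x \in E\
\bigl(\|y-Tx\|_{k+1} < \eps \land \|x\|_k < \|y\|_k + \eps\bigr).
\end{equation}
Uniformly in $E$, $X$ and $T$, we can compute a map $\sigma: X \to E$ such that $T\sigma(y) = y$ and $\|\sigma(y)\|_0 \leq \|y\|_0+4$ for all $y$. Consequently $E \approx X \times \ker T$, uniformly.
\end{lemma}
\begin{proof}
Let $(a_i)$ be the dense sequence of $E$. For $y \in X$ define
\[
\lambda_{k,i}(y) = \frac{2^{-i}}{1+\|a_i\|_i}
\max\Bigl\{0,\ 2^{-k} - \max\{\|y-Ta_i\|_{k+1},\, \|a_i\|_k - \|y\|_k\}\Bigr\}.
\]
We have $0 \leq \lambda_{k,i}(y) \leq 2^{-i}$, and $\|\lambda_{k,i}(y) a_i\|_j \leq 2^{-i}$ whenever $j \leq i$. By \eqref{lift} and density, for all $k$ and $y$ some $\lambda_{k,i}(y)$ is positive. Hence
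\[
\sigma_k(y) = \frac{\sum_i \lambda_{k,i}(y)\, a_i}{\sum_i \lambda_{k,i}(y)}
\]
is computable from $k$ and $y$. By convexity,
\[
\|y - T\sigma_k(y)\|_{k+1} \leq 2^{-k} \quad\text{and}\quad
\|\sigma_k(y)\|_k \leq \|y\|_k + 2^{-k}.
\]

Let $y^0 = y$, $x^k = \sigma_k(y^k)$ and $y^{k+1} = y^k - Tx^k$. Then $\|x^0\|_0 \leq \|y\|_0+1$, and for $k \geq 1$ we have $\|y^k\|_k \leq 2^{1-k}$ and $\|x^k\|_k \leq 3 \cdot 2^{-k}$. Therefore $\sigma(y) = \sum_k x^k$ is computable and has the stated properties. The map $x \mapsto (Tx, x-\sigma(Tx))$ from $E$ to $X \times \ker T$ has inverse $(y,z) \mapsto \sigma(y)+z$.
\end{proof}

\begin{cor}\label{quotient}
Let $Y$ be a closed linear subspace of $X \in \FS$. Uniformly in $X$ and in the double sequence $(d_k(a_i,Y))_{i,k}$, we can compute $X/Y \in \FS$, and $X \approx X/Y \times Y$.
\end{cor}
\begin{proof}
Equip $X/Y$ with the quotient seminorms and the image of the fundamental sequence. The given double sequence provides a name for it. The quotient map is computable, and it satisfies \eqref{lift} by the definition of the quotient seminorms.
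\end{proof}

\section{The space $\RN$}\label{section:RN}

\subsection{The positive cone of $\ell^1$}

\begin{definition}[$P$]
Let $P = \set{b \in \ell^1}{\forall i\ b_i>0}$, represented as a subset of $\ell^1$.
\end{definition}

We compare $P$ with the set $H \subseteq C[0,1]$ of increasing homeomorphisms of $[0,1]$. The classical fact that $H$ is homeomorphic to $\RN$ is due to Anderson (see \cite{Kee71}).

\begin{lemma}\label{H}
$H \approx \RN$.
\end{lemma}
\begin{proof}
Let $A = \set{\alpha \in H}{2\id - \alpha \in H}$. If $h \in H$ and $\alpha = ((\id+h)/2)^{-1}$, then $2\id-\alpha = h \circ \alpha$, so that $\alpha \in A$. The map $h \mapsto \alpha$ has inverse $\alpha \mapsto (2\id-\alpha) \circ \alpha^{-1}$. Hence $H \approx A$.

Let $\alpha$ be continuous, with $\alpha(0)=0$ and $\alpha(1)=1$. For a dyadic interval $I = [j2^{-n},(j+1)2^{-n}]$, let $\Delta(I)$ be the increment of $\alpha$ on $I$. Then $\alpha \in A$ if and only if $0<\Delta(I)<2|I|$ for every dyadic $I$. Suppose that these inequalities hold for $I$, and let $I'$ be the left half of $I$. They hold for both halves of $I$ if and only if
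\[
\max\{0,\Delta(I)-|I|\} < \Delta(I') < \min\{\Delta(I),|I|\}.
\]
This condition describes a nonempty open interval. Let $t_I \in (0,1)$ be the affine coordinate of $\Delta(I')$ in it.

The family $(t_I)$ is computable from $\alpha \in A$. Conversely, an arbitrary family $(t_I)$ in $(0,1)$ determines all the increments by recursion, starting from $\Delta([0,1])=1$. They define a $2$-Lipschitz function on the dyadic rationals. Its continuous extension belongs to $A$ and is computable from $(t_I)$. Thus $A \approx (0,1)^\N$.
\end{proof}

\begin{lemma}\label{P}
$P \approx \RN$.
\end{lemma}
\begin{proof}
Let $D = \set{b \in P}{|b|_1=1}$, so that $P \approx \R \times D$. Let $t_n = 1-2^{-n}$. To $h \in H$ associate $b \in D$ and $(h_n) \in H^\N$ by
\[
b_n = h(t_{n+1})-h(t_n), \qquad
h_n(t) = \frac{h(t_n+2^{-n-1}t)-h(t_n)}{b_n}.
\]
This is a computable bijection from $H$ onto $D \times H^\N$. To compute its inverse, assemble the first $n$ pieces and interpolate linearly on $[t_n,1]$. The result is uniformly within $\sum_{i \geq n} b_i$ of $h$. By Lemma \ref{H} we obtain $D \times \RN \approx \RN$, and hence $P \times \RN \approx \RN$.

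Separating even and odd coordinates gives $P \approx P \times P$. Moreover
\[
(b,c) \mapsto \Bigl(b+c,\ \Bigl(\frac{b_i}{b_i+c_i}\Bigr)_i\Bigr)
\]
is a computable bijection from $P \times P$ onto $P \times (0,1)^\N$. Its inverse is computable because $b+c$ dominates $b$ and $c$. Therefore $P \approx P \times \RN \approx \RN$.
\end{proof}

\subsection{Absorbing a Fr\'echet space}
The last step of the next proof is the decomposition method of Bessaga and Pe{\l}czy\'nski (see \cite{BP75}).

\begin{theorem}\label{absorb}
$X \times \RN \approx \RN$, uniformly in $X \in \FS$.
\end{theorem}
\begin{proof}
Let $w_{k,i} = \|a_i\|_k + 2^{-i}$, and let $E$ be the space of all $c \in \RN$ such that
\[
\|c\|_k = \sum_i w_{k,i}|c_i| < \infty \quad\text{for every } k.
\]
With fundamental sequence $(\delta_i)$, this is an element of $\FS$ computable from $X$. The coordinates of $c \in E$ are computable since $w_{0,i} \geq 2^{-i}$.

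The map $Tc = \sum_i c_ia_i$ satisfies $\|Tc\|_k \leq \|c\|_k$ and is computable. It also satisfies \eqref{lift}: take $x=\delta_i$, where $\|y-a_i\|_{k+1}<\eps/2$ and $2^{-i}<\eps/2$. By Lemma \ref{BG}, $E \approx X \times \ker T$.

Now consider
\[
W = \set{(c,(b^k)_k) \in \RN \times P^\N}{\forall i\ \forall k \leq i\ \ w_{k,i}|c_i| < b^k_i}.
\]
Dividing each $c_i$ by $\min_{k \leq i} b^k_i/w_{k,i}$ shows that $W \approx (-1,1)^\N \times P^\N$.

We claim that also $W \approx E \times P^\N$. Send $(c,(p^k)_k) \in E \times P^\N$ to $(c,(b^k)_k)$, where
\[
b^k_i = \begin{cases}
p^k_i + w_{k,i}|c_i| & \text{if $i \geq k$;}\\
p^k_i & \text{otherwise.}
\end{cases}
\]
This is a computable injection into $W$. If $(c,(b^k)_k) \in W$, then
\[
\sum_{i \geq n} w_{k,i}|c_i| \leq \sum_{i \geq n} b^k_i \quad\text{for } n \geq k.
\]
Hence $c$ belongs to $E$ and can be computed as an element of $E$. Solving for $p^k$ gives a strictly positive sequence dominated by $b^k$, which can therefore be computed as an element of $P$. This proves the claim.

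By Lemma \ref{P}, the two descriptions of $W$ give $E \times \RN \approx \RN$. Letting $K = \ker T \times \RN$, we have $X \times K \approx \RN$. Thus
\[
\RN \approx X^\N \times K^\N \approx X \times X^\N \times K^\N \approx X \times \RN. \qedhere
\]
\end{proof}

\subsection{Proof of $\ell^1 \approx \RN$}
We first remove a point from $\ell^1$, using Bessaga's technique of incomplete norms (\cite{Bes66}).

\begin{lemma}\label{delete}
There is a computable homeomorphism $\beta: \ell^1 \setminus \{0\} \to \ell^1$ such that $\beta(x)=x$ whenever $|x|_1 \geq 1$.
\end{lemma}
\begin{proof}
For $t \geq 0$ define $p(t) \in c_0$ by
\[
p(t)_n = \tfrac12 \max\bigl\{0, \tfrac1{n+1}-t\bigr\}.
\]
The map $p$ is computable and $\frac12$-Lipschitz for $|\cdot|_\infty$, and $p(0) \notin \ell^1$. For $t>0$ the vector $p(t)$ is supported on $\set{n}{n<1/t}$, so it is computable from $t$ as an element of $\ell^1$. For nonzero $x \in \ell^1$ let
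\[
\beta_0(x) = x + p(|x|_\infty).
\]

Given $y \in \ell^1$, the map $t \mapsto |y-p(t)|_\infty$ is a $\frac12$-contraction of $[0,\infty)$. Its unique fixed point $t(y)$ is computable by iteration, and is positive because $y \neq p(0)$. We have $\beta_0(x)=y$ if and only if $x = y-p(t(y))$. Thus $\beta_0: \ell^1 \setminus \{0\} \to \ell^1$ is a computable homeomorphism. It fixes every $x$ with $|x|_\infty \geq 1$.

If $|u|_1=1$, let $R = 1/|u|_\infty \geq 1$. Let $f_u$ be the homeomorphism of $[0,\infty)$ which fixes $[0,\frac12]$ pointwise, maps $[\frac12,R]$ affinely onto $[\frac12,1]$, and is a translation on $[R,\infty)$. Define $\rho(tu) = f_u(t)u$ for $t \geq 0$. Both $\rho$ and $\rho^{-1}$ are computable on $\ell^1 \setminus \{0\}$ and are the identity where $|x|_1<\frac12$. Hence they are computable on $\ell^1$. Since $\rho$ maps $\set{x}{|x|_\infty \geq 1}$ onto $\set{x}{|x|_1 \geq 1}$, we can take $\beta = \rho \circ \beta_0 \circ \rho^{-1}$.
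\end{proof}

\begin{theorem}[Computable Anderson Theorem]\label{anderson}
$\ell^1 \approx \RN$.
\end{theorem}
\begin{proof}
A pairing function identifies $\ell^1$ with the space $L$ of sequences $(x^m)$ in $\ell^1$ such that $\sum_m |x^m|_1 < \infty$. Computing an element of $L$ amounts to computing its components together with the vector $(|x^m|_1)_m \in \ell^1$. Let $L'$ consist of the elements of $L$ whose components are all nonzero, and let $S$ be the unit sphere of $\ell^1$. Taking the norm and the direction of each component gives $L' \approx P \times S^\N$.

The map $\beta_m(x) = 2^{-m}\beta(2^mx)$ and its inverse move points by at most $2^{1-m}$. Applying $\beta_m$ to the $m$-th component therefore gives $L' \approx L$. By Lemma \ref{P} and Theorem \ref{absorb},
\[
\ell^1 \approx \RN \times S^\N \approx \RN \times \RN \times S^\N
\approx \RN \times \ell^1 \approx \RN. \qedhere
\]
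\end{proof}

\section{Basic sequences}\label{section:basis}

\subsection{Searching for a basic sequence}

\begin{definition}[Effective basis]\label{def:basis}
The fundamental sequence $(v_n)$ of $Y \in \FS$ is an \emph{effective basis with constants} $(C_k) \in \N^\N$ if $\|v_n\|_0=1$ for all $n$, and
\[
\Bigl\|\sum_{i<n} t_iv_i\Bigr\|_k \leq C_k \Bigl\|\sum_{i<m} t_iv_i\Bigr\|_k
\]
for all $k$, all $n \leq m$ and all $t \in \R^m$.
\end{definition}

Mazur's classical construction yields a basic sequence in every infinite-dimensional Banach space; for its computable version see \cite{DGQ24}. We need in addition the distance from the closed span. As in the Uniform Effective Independence Lemma of \cite{GM09}, we choose the vectors one at a time by a search which is known to end for classical reasons.

\begin{lemma}[Located Basic Sequence Lemma]\label{located}
Given $X \in \FS_\infty$, we can compute a sequence $(v_n)$ in $X$, constants $(C_k)$ with which $(v_n)$ is an effective basis of its closed span $Y$, and the double sequence $(d_k(a_i,Y))_{i,k}$.
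\end{lemma}
\begin{proof}
At stage $n$ we have a regular tuple $(v_0,\dots,v_{n-1})$ with span $Y_n$. We search the dense sequence of $X$ for a vector $v$ such that
\begin{enumerate}[\quad(a)]
\item $(v_0,\dots,v_{n-1},v)$ is regular;
\item for all $k \leq n$, the projection of $Y_n + \R v$ onto $Y_n$ along $v$ has norm less than $1+2^{-n}$ with respect to $\|\cdot\|_k$;
\item for all $i,k \leq n$, $d_k(a_i,Y_n+\R v) > d_k(a_i,Y_n) - 2^{-n}$.
\end{enumerate}
When we find one, we let $v_n = v/\|v\|_0$. By Lemma \ref{regular} the conjunction of these conditions is semidecidable, and it defines an open subset of $X$. To see that the search ends, it suffices to show that this set is nonempty.

Let $k \leq n$. Since $\|\cdot\|_k$ is a norm on $Y_n$, its unit sphere in $Y_n$ is compact. By the Hahn--Banach Theorem there is a finite set $F_k$ of linear functionals on $X$, bounded in absolute value by $\|\cdot\|_k$, such that
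\[
\|y\|_k \leq (1+2^{-n-1}) \max_{f \in F_k} |f(y)| \quad\text{for all } y \in Y_n.
\]
For $i,k \leq n$, apply the same theorem to the seminorm $d_k(\cdot,Y_n)$. This gives a linear functional $f_{i,k}$ which is bounded in absolute value by $\|\cdot\|_k$, vanishes on $Y_n$, and satisfies $f_{i,k}(a_i) = d_k(a_i,Y_n)$.

The common kernel of all these functionals has finite codimension. As $X \in \FS_\infty$, it contains some $v$ with $\|v\|_0>0$. For $y \in Y_n$, $t \in \R$ and $i,k \leq n$ we then have
\[
\|y\|_k \leq (1+2^{-n-1})\|y+tv\|_k
\quad\text{and}\quad
\|a_i-y-tv\|_k \geq d_k(a_i,Y_n).
\]
If $\|y+tv\|_0=0$, the first inequality gives $y=0$, and hence $t=0$. Thus (a) holds. The two inequalities now give (b) and (c). This completes the construction.

By (b), the inequality of Definition \ref{def:basis} holds for $n \geq k$ with constant $\prod_j (1+2^{-j}) < 8$. For $n<k$, the projection onto $Y_n$ factors through the projection onto $Y_k$. Lemma \ref{regular} gives the norms of the finitely many projections $Y_k \to Y_n$, so we can compute $C_k$.

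Finally, $d_k(a_i,Y_n)$ decreases to $d_k(a_i,Y)$. By (c), the difference is at most $2^{1-n}$ when $n \geq i,k$.
\end{proof}

The functionals in this proof are norm-preserving extensions, which in general cannot be computed. The algorithm never refers to them.

\subsection{Proof of $Y \approx \ell^1$}
Throughout this subsection $Y \in \FS$ has an effective basis $(v_n)$ with constants $(C_k)$. All computations are uniform in $Y$ and $(C_k)$.

Let $Y_n$ be the span of $v_0,\dots,v_{n-1}$. The natural projections extend by continuity to maps $S_n: Y \to Y_n$ with $\|S_nx\|_k \leq C_k\|x\|_k$. Write $S_nx = \sum_{i<n} x_iv_i$. The coordinates $x_i$ are computable from $x$, because $|x_i| \leq 2C_0\|x\|_0$. If $z \in Y_m$ and $n \geq m$, then
\[
\|x-S_nx\|_k \leq (1+C_k)\|x-z\|_k.
\]
Hence $S_nx \to x$, with a modulus computable from $x$. We identify $x$ with its sequence of coordinates. We also write $S_nx = \sum_{i<n} x_iv_i$ for arbitrary $x \in \RN$.

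Following Kadec (\cite{Kad67}), we will map each level set of a suitable function onto a sphere, one coordinate at a time. Our function is a weighted sum of tails, in the spirit of the renorming of Davis and Johnson (\cite{DJ73}). For $x \in Y$ let
\begin{align*}
q_{k,j}(x) &= \min\Bigl\{1,\ \sup_{n \geq j} \|S_nx-S_jx\|_k\Bigr\},\\
\Phi(x) &= \sum_n 2^{-n}|x_n| + \sum_{k,j} 2^{-k-j} q_{k,j}(x).
\end{align*}
These functions are computable by the estimates above. Moreover $\lim_j q_{k,j}(x)=0$ for all $k$ and $x$.

Write $[t] = \min\{1,\max\{0,t\}\}$. For $r \geq 0$ and $z \in \bigcup_n Y_n$ let
\begin{align*}
u_{k,j}(r,z) &= q_{k,j}(z) + 2^{k+j}(r-\Phi(z)),\\
g(r,z) &= r-\Phi(z) + \sum_k 2^{-k} \inf_j\, [u_{k,j}(r,z)].
\end{align*}
The purpose of $u_{k,j}(r,z)$ is to bound $q_{k,j}$ on every continuation of $z$ for which $\Phi$ does not exceed $r$.

We say that a function on $\R$ \emph{grows outward} if it is nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. It grows \emph{strictly} outward if it is strictly monotone on both half-lines.

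\begin{lemma}\label{g}
Let $r \geq 0$ and $z \in Y_n$.
\begin{enumerate}[(1)]
\item Each infimum in $g(r,z)$ is attained at some $j \leq n$. Hence $g$ is computable on $[0,\infty) \times Y_n$, uniformly in $n$.
\item $g(r,z) \geq 0$ if and only if $\Phi(z) \leq r$.
\item The function $t \mapsto -u_{k,j}(r,z+tv_n)$ grows outward. The function $t \mapsto -g(r,z+tv_n)$ grows strictly outward and tends to $+\infty$ as $|t| \to \infty$.
\item $\gamma(r) = g(r,0)$ is a computable increasing homeomorphism of $[0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j \geq n$ we have $q_{k,j}(z)=0$, so that $[u_{k,j}(r,z)] = [2^{k+j}(r-\Phi(z))]$. This is nondecreasing in $j$, which gives (1). If $\Phi(z)>r$ it equals $0$, so $g(r,z) = r-\Phi(z)<0$. If $\Phi(z) \leq r$, all terms of $g(r,z)$ are nonnegative. This proves (2).

For (3), note that $q_{k,j}(z+tv_n)=0$ when $j>n$. When $j \leq n$, it is the minimum of $1$ and
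\[
\max\Bigl\{\max_{j \leq m \leq n}\|S_mz-S_jz\|_k,\ \|z-S_jz+tv_n\|_k\Bigr\}.
\]
This expression is convex in $t$. It is minimal at $t=0$, since the inner maximum includes $m=n$. Thus every term of $\Phi(z+tv_n)$ grows outward. One of these terms is $2^{-n}|t|$, so $\Phi(z+tv_n)$ grows strictly outward and tends to $+\infty$. Now
\[
-u_{k,j} = 2^{k+j}\bigl((\Phi - 2^{-k-j}q_{k,j}) - r\bigr),
\]
and $\Phi - 2^{-k-j}q_{k,j}$ is the sum defining $\Phi$ with one term omitted. This gives the assertion about $u_{k,j}$, and the assertion about $g$ follows.

Finally, $\gamma(r) = r + \sum_k 2^{-k}\min\{1,2^kr\}$, which gives (4).
\end{proof}

For $x \in \RN$ let $G_n(r,x) = g(r,S_nx)$. By Lemma \ref{g}(3), this is nonincreasing in $n$. The next Lemma shows that it detects the convergence of $\sum x_nv_n$ and provides a modulus for it.

\begin{lemma}\label{modulus}
For $r \geq 0$ and $x \in \RN$ the following are equivalent:
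\begin{enumerate}[(i)]
\item $x \in Y$ and $\Phi(x)=r$;
\item $\lim_n G_n(r,x)=0$.
\end{enumerate}
When they hold and $0<\eps \leq 1$, the inequality $G_n(r,x)<2^{-k}\eps$ implies $\|x-S_nx\|_k \leq 2\eps$.
\end{lemma}
\begin{proof}
Assume (i). By continuity $\Phi(S_nx) \to r$, and $u_{k,j}(r,S_nx) \to q_{k,j}(x)$ for all $k$ and $j$. Since $\lim_j q_{k,j}(x)=0$, for every $k$ we obtain
\[
\lim_n \inf_j\, [u_{k,j}(r,S_nx)] = 0.
\]
These infima lie in $[0,1]$, so (ii) follows by dominated convergence.

Assume (ii). Then $G_m(r,x) \geq 0$ for all $m$, and hence $\Phi(S_mx) \leq r$ by Lemma \ref{g}(2). Suppose that $G_n(r,x)<2^{-k}\eps$. All terms of $G_n(r,x)$ are nonnegative, so by Lemma \ref{g}(1) there is $j \leq n$ with $u_{k,j}(r,S_nx)<\eps$. For $m \geq n$, Lemma \ref{g}(3) gives
\[
q_{k,j}(S_mx) \leq u_{k,j}(r,S_mx) \leq u_{k,j}(r,S_nx) < \eps \leq 1.
\]
Therefore $\|S_mx-S_jx\|_k<\eps$ for all $m \geq n$, and so $\|S_mx-S_nx\|_k<2\eps$.

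It follows that $(S_nx)$ is a Cauchy sequence. Hence $x \in Y$, and the stated estimate holds. Finally $0 \leq r-\Phi(S_nx) \leq G_n(r,x)$, which gives $\Phi(x)=r$.
\end{proof}

\begin{theorem}[Computable Kadec Theorem for spaces with a basis]\label{kadec}
If $Y \in \FS$ has an effective basis with constants $(C_k)$, then $Y \approx \ell^1$, uniformly in $Y$ and $(C_k)$.
\end{theorem}
\begin{proof}
For $r \geq 0$ and $z \in Y_n$ let
\[
\psi_{n,r,z}(t) = g(r,z+\min\{t,0\}v_n) - g(r,z+\max\{t,0\}v_n).
\]
By Lemma \ref{g}, this is an increasing homeomorphism of $\R$, computable from $n$, $r$ and $z$. Define $\Psi_r: \RN \to \RN$ by
\[
\Psi_r(x)_n = \psi_{n,r,S_nx}(x_n).
\]
The equation $\Psi_r(x)=y$ can be solved uniquely and computably for $x_0, x_1, \dots$ in turn. Thus $\Psi_r$ is a computable homeomorphism of $\RN$, uniformly in $r$. If $y = \Psi_r(x)$, then $|y_n| = G_n(r,x)-G_{n+1}(r,x)$, and hence
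\begin{equation}\label{telescope}
\sum_{i<n}|y_i| = \gamma(r) - G_n(r,x).
\end{equation}

For $x \in Y$ let $h(x) = \Psi_{\Phi(x)}(x)$. By \eqref{telescope} and Lemma \ref{modulus},
\[
|h(x)|_1 = \gamma(\Phi(x)).
\]
We can thus compute both the coordinates and the norm of $h(x)$, so $h: Y \to \ell^1$ is computable. The same equality shows that $h(x)$ determines $\Phi(x)$, so $h$ is injective.

Given $y \in \ell^1$, compute $r = \gamma^{-1}(|y|_1)$ and $x = \Psi_r^{-1}(y) \in \RN$. By \eqref{telescope} we have $G_n(r,x) = \sum_{i \geq n}|y_i|$, which tends to $0$. Lemma \ref{modulus} gives $x \in Y$ and $\Phi(x)=r$, so that $h(x)=y$. To compute $x$ as an element of $Y$, given $k$ search for $n$ such that $\sum_{i \geq n}|y_i| < 2^{-2k-1}$. By Lemma \ref{modulus} again, $\|x-S_nx\|_k \leq 2^{-k}$.
\end{proof}

\section{The Anderson--Kadec Theorem}\label{section:AK}

\subsection{The multi-valued function $\AK$}
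Let $\mathcal{H}$ be the set of pairs $(X,h)$ such that $X \in \FS$ and $h: X \to \RN$ is a homeomorphism. A name of $(X,h)$ consists of a name of $X$ and of codes for continuous realizers of $h$ and $h^{-1}$.

\begin{definition}[Anderson--Kadec multi-valued function]
Let $\AK: \FS_\infty \rightrightarrows \mathcal{H}$ be defined by
\[
\AK(X) = \set{(X,h)}{h: X \to \RN \text{ is a homeomorphism}}.
\]
\end{definition}

We can now prove the main result.

\begin{theorem}\label{main}
$\AK$ is computable.
\end{theorem}
\begin{proof}
Given a name of $X \in \FS_\infty$, compute $Y$, its basis constants and the distances from $Y$ by Lemma \ref{located}. Corollary \ref{quotient} and Theorems \ref{kadec}, \ref{anderson} and \ref{absorb}, in this order, give
\[
X \approx X/Y \times Y \approx X/Y \times \ell^1 \approx X/Y \times \RN \approx \RN.
\]
Each step is uniform in the name of $X$. By type conversion we can compute codes for realizers of the composite map and of its inverse.
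\end{proof}

\begin{cor}\label{spaces}
\begin{enumerate}[(1)]
\item Every infinite-dimensional computable Banach space is computably homeomorphic to $\RN$. Any two such spaces are computably homeomorphic, and programs for the homeomorphism and its inverse can be computed from programs for the spaces.
\item Every infinite-dimensional computable Fr\'echet space which is not isomorphic to $\RN$ as a topological vector space is computably homeomorphic to $\RN$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) is immediate from Theorem \ref{main}.

(2) If all seminorms of $X$ had finite rank, $X$ would be the inverse limit of a sequence of finite-dimensional spaces under linear surjections. Being infinite-dimensional, it would then be isomorphic to $\RN$. Hence some $\|\cdot\|_k$ has infinite rank. Discarding the earlier seminorms gives a computable element of $\FS_\infty$, with a computably equivalent representation of points.
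\end{proof}

\begin{remark}\label{left}
If a computable Fr\'echet space $X$ is isomorphic to $\RN$, the isomorphism is not assumed to be computable. For such $X$, Theorem \ref{absorb} gives $X \times \RN \approx \RN$. We do not know whether $X \approx \RN$ always holds.
\end{remark}

\subsection{Preserving the norm}

\begin{theorem}\label{sphere}
Uniformly in an infinite-dimensional effective Banach space $X$, the unit sphere $S_X$ satisfies $S_X \approx \RN$. Hence we can compute a homeomorphism $h: X \to \ell^2$, together with its inverse, such that $|h(x)|_2 = \|x\|$ and $h(tx)=th(x)$ for all $x \in X$ and $t \geq 0$.
\end{theorem}
\begin{proof}
Find a unit vector $v \in X$ and let $Z = X/\R v$. By Lemma \ref{regular} we can compute $Z$ as an effective Banach space. Let $\sigma$ be the right inverse of the quotient map given by Lemma \ref{BG}. Put $\sigma'(0)=0$, and $\sigma'(z) = \|z\|\sigma(z/\|z\|)$ for $z \neq 0$. This is again a right inverse, and it is computable because $\|\sigma'(z)\| \leq 5\|z\|$. Thus $(t,z) \mapsto tv+\sigma'(z)$ is a positively homogeneous computable homeomorphism from $\R \times Z$ onto $X$. Normalizing it, we obtain
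\[
S_X \approx B, \quad\text{where } B = \set{(t,z) \in \R \times Z}{t^2+\|z\|^2=1}.
\]
The stereographic projections $\pi_\pm(t,z) = z/(1 \pm t)$ are computable homeomorphisms from $B \setminus \{(\mp1,0)\}$ onto $Z$.

By Theorems \ref{main} and \ref{anderson} we can compute a homeomorphism $\varphi: Z \to \ell^1$ and its inverse. After a translation, $\varphi(0)=0$. Run the realizer of $\varphi^{-1}$ on a name all of whose entries denote the zero vector, until it produces an approximation within $1/4$. Suppose that it has read $N$ entries, and let $\eta = 2^{-N}$. Every $y$ with $|y|_1 \leq \eta$ has a name beginning with these entries, and so $\|\varphi^{-1}(y)\| \leq 1/2$.

With $\beta$ as in Lemma \ref{delete}, it follows that
\[
z \mapsto \varphi^{-1}\bigl(\eta\,\beta(\varphi(z)/\eta)\bigr)
\]
is a computable homeomorphism from $Z \setminus \{0\}$ onto $Z$ which fixes every $z$ with $\|z\| \geq 1$. Conjugate it by $\pi_+$ where $t>-1$, and use the identity where $t<0$. The two cases are semidecidable and the definitions agree on their overlap; the same holds for the inverse. We obtain $B \setminus \{(1,0)\} \approx B$. Using $\pi_-$ we conclude that
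\[
S_X \approx B \approx B \setminus \{(1,0)\} \approx Z \approx \RN.
\]

Applying this also to $\ell^2$ gives a computable homeomorphism $f: S_X \to S_{\ell^2}$. Let $h(0)=0$, and $h(x) = \|x\| f(x/\|x\|)$ for $x \neq 0$. Since $h$ preserves the norm, both $h$ and $h^{-1}$ are computable also at the origin.
\end{proof}

\subsection{$\AK$ has no computable selector}
The searches in Lemma \ref{located} depend on the name of $X$, and not only on its seminorms and fundamental sequence. We show that some dependence of this kind is necessary. The example is a real analogue of the nontrivial fields of Hilbert spaces of Dixmier and Douady (\cite{DD63}).

\begin{theorem}\label{noselector}
There is no computable single-valued function which assigns an element $(X,h_X)$ of $\AK(X)$ to every infinite-dimensional effective Banach space $X$.
\end{theorem}
\begin{proof}
Suppose that there is one. Then $v(X) = h_X^{-1}(\delta_0) - h_X^{-1}(0)$ is a nonzero vector of $X$. It depends only on $X$ and is computable from any name of $X$.

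For $\theta \in \RN$ let $X_\theta$ be the completion of the formal rational combinations of a sequence $(e_n)$ under the seminorm
\[
\Bigl\|\sum_n (s_ne_{2n} + t_ne_{2n+1})\Bigr\| = \sum_n |s_n\cos\theta_n + t_n\sin\theta_n|.
\]
Sending $e_{2n}$ to $(\cos\theta_n)\delta_n$ and $e_{2n+1}$ to $(\sin\theta_n)\delta_n$ defines a linear isometry $J_\theta$ from $X_\theta$ onto $\ell^1$. The function $\tau(\theta) = J_\theta(v(X_\theta))$ from $\RN$ to $\ell^1 \setminus \{0\}$ is computable, and hence continuous. Its range is the compact set $\tau([0,2\pi]^\N)$, which is covered by the open sets $\set{y}{y_n \neq 0}$. So for some $N \geq 1$ the coordinates $\tau_0,\dots,\tau_{N-1}$ have no common zero.

Adding $\pi$ to $\theta_n$ does not change $X_\theta$, and changes only the sign of the $n$-th coordinate of $J_\theta$. It therefore changes the sign of $\tau_n$ and leaves the other coordinates of $\tau$ unchanged. Set $\theta_n=0$ for $n \geq N$. Then $(\tau_0,\dots,\tau_{N-1})$ is a nowhere vanishing section of $L_0 \oplus \dots \oplus L_{N-1}$ over the torus $(\R/\pi\mathbb{Z})^N$, where $L_n$ is the pullback of the M\"obius bundle from the $n$-th circle.

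A real vector bundle with a nowhere vanishing section has zero top Stiefel--Whitney class (\cite[\S4]{MS74}). By the Whitney product formula, that class is here $w_1(L_0) \cdots w_1(L_{N-1})$. This product generates the top cohomology group of the torus with coefficients in $\mathbb{Z}/2$, a contradiction.
\end{proof}

\end{document}
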